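\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\hn}{\hat\nabla}

\title{An optimal eigenvalue estimate for the Kohn-Dirac operator and its limiting manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the square of the Kohn-Dirac operator on each component of the spinor bundle of a closed CR manifold of dimension at least five. Outside the middle degree, the bound improves that of Habib and Leitner, and it is optimal in a natural class of Ricci estimates. We determine the limiting manifolds without any assumption on the torsion: on a dense open set, they are conformal to Sasakian manifolds with a transverse product structure. Examples show that limiting manifolds need be neither pseudo-Einstein nor Sasakian, and that the CR analogue of Hijazi's inequality fails.
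\end{abstract}

\section{Introduction}
This paper deals with the Kohn-Dirac operator $D_\theta$ of a closed strictly pseudoconvex CR spin manifold $M^{2m+1}$, $m\geq2$, with pseudo-Hermitian structure $\theta$ (see \cite{Pe,L18}). The spinor bundle splits as $\Sigma_0\oplus\dots\oplus\Sigma_m$, and $D_\theta^2$ preserves each summand. We ask for the best curvature bound for its spectrum on $\Sigma_r$ and for the manifolds which attain it. On K\"ahler manifolds, such bounds are due to Kirchberg and Hijazi \cite{Ki,Hi94}, and the limiting manifolds were found by Moroianu and Pilca \cite{Mo,Pi}.

In CR geometry, the Schr\"odinger-Lichnerowicz formula contains the Webster Ricci tensor. Leitner \cite{L18} obtained an estimate when this tensor is nonnegative. Habib and Leitner \cite[Thm. 4.1]{HL} assumed only that the Webster scalar curvature is positive and proved
\begin{equation}\label{eq:HL}
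\lambda\geq a_r\inf_M\left(\frac{\Scal}{4}-\frac{\beta_r^2}{2\,\Scal}-\frac{(2r-m)^2}{8m^2}\Scal\right)
\end{equation}
for the eigenvalues of $D_\theta^2$ on $\Sigma_r$ and $\Sigma_{m-r}$. Here $r\geq\frac m2$, $a_r=\frac{m(r+1)}{r(m+1)}$, and $\beta_r$ is the operator norm of the Ricci form acting on $\Sigma_r$, except that $\beta_{m/2}=0$. For $\frac m2<r<m$, they showed that equality forces $\theta$ to be pseudo-Einstein and torsion-free. For $r=\frac m2$, they assumed that the torsion vanishes and deduced that the Ricci tensor has at most two eigenvalues.

Let $\mu^+$ be the mean of the $r$ largest Ricci eigenvalues and $\mu^-$ the mean of the remaining $m-r$. For $\frac m2\leq r<m$ we replace \eqref{eq:HL} by
\begin{equation}\label{eq:intro}
\lambda\geq\frac{(r+1)(m-r)}{m+1}\inf_M(\mu^++\mu^-).
\end{equation}
The two bounds agree in the middle degree. In the other degrees, the new curvature term is strictly larger wherever $\theta$ is not pseudo-Einstein. We also obtain a sharp bound for the nonzero eigenvalues on $\Sigma_0$ and $\Sigma_m$, where \eqref{eq:HL} is void.

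The inequality follows quickly from Leitner's formula and the twistor decomposition used in \cite{Hi94,Pi,L18,HL}. Our main work concerns its equality case. Whenever a positive bound is attained, we show that $\theta=e^f\hat\theta$ off a set of codimension at least four, where $\hat\theta$ is Sasakian and transversally a product. One factor is K\"ahler-Einstein. On the other, the metric and $f$ solve an explicit system. On simply connected manifolds, this description is also sufficient for equality. It covers the middle degree with torsion, and torsion does occur there.

The proof turns a twistor spinor into a parallel section, in the spirit of \cite{Pi} and of CR tractor calculus \cite{GG}, and ends with the cone argument of \cite{Ba,Mo}. The resulting splitting resembles the one known for decomposable conformal holonomy \cite{Ar}.

Sections \ref{sec:review} and \ref{sec:spin} collect the formulas we need. The estimate is Theorem \ref{thm:estimate} in Section \ref{sec:estimate}. Section \ref{sec:twistor} studies the twistor spinors of the equality case, and Section \ref{sec:limit} contains the classification, Theorem \ref{thm:limit}. In Section \ref{sec:examples}, we prove by examples that \eqref{eq:intro} is optimal and that the scalar curvature alone gives no bound for $r>\frac m2$. We also show that the infimum cannot be replaced by the Yamabe invariant. A question which we could not settle is stated in Remark \ref{rk:open}.

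\section{Review on CR manifolds}\label{sec:review}
Our normalizations are those of \cite{HL}. The manifold $M$ is closed and connected, $H=\ker\theta$ carries the metric $g=\frac12d\theta(\cdot,J\cdot)$, and $T$ is the characteristic vector field. The Tanaka-Webster connection $\nabla$ has torsion ${\rm Tor}(X,Y)=d\theta(X,Y)T$ and ${\rm Tor}(T,X)=\tau X$ for $X,Y\in H$.

We write $\langle Y,Y'\rangle=g(Y,\bar Y')$ and choose a unitary frame $(Z_a)$ of $H^{1,0}$, so that $d\theta(Z_a,\bar Z_b)=2i\delta_{ab}$. Repeated indices are summed, and iterated derivatives are covariant. We put
\[
R(Z_a,\bar Z_b)Z_c=R_{a\bar bc\bar d}Z_d,\qquad R_{a\bar b}=R_{a\bar bc\bar c},\qquad A_{ab}=2i\,g(\tau Z_a,Z_b),\qquad A_a=A_{ab,\bar b}.
\]
The tensor $A$ is symmetric. By the first Bianchi identity, $R_{a\bar bc\bar d}$ has the K\"ahler symmetries and
\begin{equation}\label{eq:bianchi}
R(Z_a,Z_b)Z_c=A_{bc}Z_a-A_{ac}Z_b,\qquad 2iR(T,Z_a)Z_c=-A_{ac,\bar d}Z_d.
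\end{equation}
The eigenvalues of $(R_{a\bar b})$ are denoted by $\mu_1\geq\dots\geq\mu_m$. The Webster scalar curvature is $\Scal=2\sum\mu_j$.

Let $\hat\theta=e^{-f}\theta$ and $W=f_{\bar a}Z_a$. In the same frame $(Z_a)$, the transformation laws of \cite{Lee86,Lee88} read
\begin{gather}
\hn_aY=\nabla_aY-f_aY-Y(f)Z_a,\qquad \hn_{\bar a}Y=\nabla_{\bar a}Y+\langle Y,Z_a\rangle W,\label{eq:conf1}\\
\hn_a\hn_{\bar b}f=\nabla_a\nabla_{\bar b}f-|W|^2\delta_{ab},\qquad \hat A_{ab}=A_{ab}+\nabla_a\nabla_bf+f_af_b,\label{eq:conf2}\\
\hat R_{a\bar b}=R_{a\bar b}+(m+2)\hat f_{a\bar b}+\big(\hat f_{c\bar c}+(m+1)|W|^2\big)\delta_{ab}.\label{eq:conf3}
\end{gather}
Here $Y\in\Gamma(H^{1,0})$, and $\hat f_{a\bar b}$ is the Hermitian part of $\hn_a\hn_{\bar b}f$.

\section{Spin structure on CR manifolds}\label{sec:spin}
From now on $H$ is spin. Then $\Sigma_q=\Lambda^qH^{1,0}\otimes\Sigma_0$, where $\Sigma_0^2=\Lambda^m(H^{1,0})^*$. Let $\epsilon_a=Z_a\wedge$ and let $\iota_a$ be its adjoint. We set
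\[
\D=\epsilon_a\nabla_{\bar a},\quad \D^*=-\iota_a\nabla_a,\quad \T=2i\nabla_T,\quad \alpha_a=A_{ab}\iota_b,\quad \mathcal R=R_{a\bar b}\epsilon_b\iota_a.
\]
The operators $D_+$ and $D_-$ of \cite{HL} are $\sqrt2\,\D$ and $\sqrt2\,\D^*$. Thus $\D^2=0$ and $D_\theta^2=2(\D\D^*+\D^*\D)$. There is a parallel antilinear isomorphism $\mathfrak j:\Sigma_q\to\Sigma_{m-q}$ which exchanges $D_+$ and $D_-$. For $0<q<m$, the operator $D_\theta^2$ is subelliptic on $\Sigma_q$, hence hypoelliptic with discrete spectrum \cite{FS,L21}. For $q=0,m$, we consider smooth eigenspinors.

The next identities are versions of those in \cite{L18} and \cite[Sec. 3]{HL}.

\begin{lem}
On sections of $\Sigma_q$, we have
\begin{gather}
[\nabla_a,\D]=-\tfrac12R_{a\bar b}\epsilon_b-\epsilon_a\T,\qquad [\nabla_{\bar a},\D]=-q\,\alpha_a^*,\label{eq:c1}\\
[\nabla_{\bar a},\D^*]=\tfrac12R_{b\bar a}\iota_b-\iota_a\T,\qquad [\nabla_a,\D^*]=(m-q)\alpha_a,\label{eq:c2}\\
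[\T,\nabla_a]=-A_{ac,\bar d}\,\epsilon_d\iota_c+\tfrac12A_a-A_{ab}\nabla_{\bar b},\label{eq:c3}\\
[\T,\nabla_{\bar a}]=-\bar A_{ad,c}\,\epsilon_d\iota_c+\tfrac12\bar A_a+\bar A_{ab}\nabla_b,\label{eq:c4}\\
D_\theta^2=2\nabla_{01}^*\nabla_{01}+\mathcal R-2q\T=2\nabla_{10}^*\nabla_{10}+\tfrac12\Scal-\mathcal R+2(m-q)\T,\label{eq:weitz}
\end{gather}
where $\nabla_{01}^*\nabla_{01}=-\nabla_a\nabla_{\bar a}$ and $\nabla_{10}^*\nabla_{10}=-\nabla_{\bar a}\nabla_a$.
\end{lem}
\begin{proof}
A curvature endomorphism $Z_c\mapsto F_{cd}Z_d$ acts on spinors by $F_{cd}\epsilon_d\iota_c-\frac12F_{cc}$. Hence the Ricci identity and \eqref{eq:bianchi} give \eqref{eq:c3}, \eqref{eq:c4} and
\[
[\nabla_a,\nabla_{\bar b}]=R_{a\bar bc\bar d}\epsilon_d\iota_c-\tfrac12R_{a\bar b}-\delta_{ab}\T,\qquad [\nabla_a,\nabla_b]=\epsilon_a\alpha_b-\epsilon_b\alpha_a.
\]
Contracting these formulas and their conjugates with $\epsilon$ or $\iota$ yields \eqref{eq:c1} and \eqref{eq:c2}. Finally, \eqref{eq:weitz} follows from
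\[
\tfrac12D_\theta^2=-\nabla_a\nabla_{\bar a}+\epsilon_b\iota_a[\nabla_a,\nabla_{\bar b}],\qquad [\nabla_a,\nabla_{\bar a}]=\mathcal R-\tfrac14\Scal-m\T.\qedhere
\]
\end{proof}

Orthogonal projection gives, for $\varphi\in\Gamma(\Sigma_q)$,
\begin{equation}\label{eq:CS}
|\nabla_{01}\varphi|^2\geq\frac{|\D\varphi|^2}{q+1},\qquad |\nabla_{10}\varphi|^2\geq\frac{|\D^*\varphi|^2}{m-q+1}.
\end{equation}
Both are equalities exactly when $\nabla_{\bar a}\varphi=\frac1{q+1}\iota_a\D\varphi$ and $\nabla_a\varphi=-\frac1{m-q+1}\epsilon_a\D^*\varphi$. Such a $\varphi$ is called a CR twistor spinor.

\section{Eigenvalue estimates}\label{sec:estimate}
Fix $r$ with $\frac m2\leq r\leq m-1$ and put
\[
\mu^+=\frac1r\sum_{j\leq r}\mu_j,\qquad \mu^-=\frac1{m-r}\sum_{j>r}\mu_j,\qquad \Lambda_r=\frac{(r+1)(m-r)}{m+1}\inf_M(\mu^++\mu^-).
\]

\begin{thm}\label{thm:estimate}
Let $M^{2m+1}$, $m\geq2$, be a closed strictly pseudoconvex CR spin manifold with pseudo-Hermitian structure $\theta$.
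\begin{enumerate}
\item Every eigenvalue of $D_\theta^2$ on $\Sigma_r$ or $\Sigma_{m-r}$ is at least $\Lambda_r$. Every nonzero eigenvalue on $\Sigma_0$ or $\Sigma_m$ is at least $\Lambda_{m-1}$.
\item If $\lambda=\Lambda_r>0$ is an eigenvalue on $\Sigma_r$, there are $0\neq\varphi\in\Gamma(\Sigma_r)$ and $\chi\in\Gamma(\Sigma_{r+1})$ with
\begin{equation}\label{eq:tw}
\nabla_a\varphi=0,\qquad \nabla_{\bar a}\varphi=\iota_a\chi,\qquad \D^*\chi=\ell\varphi,\qquad\text{where }\ \ell=\frac{\lambda}{2(r+1)}.
\end{equation}
If $r>\frac m2$, then also $\mathcal R\varphi=r\mu^+\varphi$.
\end{enumerate}
\end{thm}
\begin{proof}
Eliminating $\T$ from \eqref{eq:weitz}, we get on $\Sigma_r$
\[
mD_\theta^2=2(m-r)\nabla_{01}^*\nabla_{01}+2r\nabla_{10}^*\nabla_{10}+Q,\qquad Q=\tfrac r2\Scal-(2r-m)\mathcal R.
\]
The largest eigenvalue of $\mathcal R$ is $r\mu^+$, so the smallest eigenvalue of $Q$ is $r(m-r)(\mu^++\mu^-)$. Integration and \eqref{eq:CS} give
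\begin{equation}\label{eq:int}
2(m+1)\left(\frac r{r+1}\|\D\varphi\|^2+\frac{m-r}{m-r+1}\|\D^*\varphi\|^2\right)\geq\int_M\langle Q\varphi,\varphi\rangle,
\end{equation}
with equality exactly for CR twistor spinors. As $m-r\leq r$, the left side is at most $\frac{r(m+1)}{r+1}\|D_\theta\varphi\|^2$. This proves the bound on $\Sigma_r$. If $\psi\in\Gamma(\Sigma_m)$ has a nonzero eigenvalue, then $\D^*\psi$ is a nonzero eigenspinor in $\Sigma_{m-1}$. The other degrees are reached by $\mathfrak j$.

Now let $\varphi$ be an eigenspinor for $\Lambda_r>0$. If $r>\frac m2$, equality in the above inequalities forces $\D^*\varphi=0$ and $\mathcal R\varphi=r\mu^+\varphi$. If $r=\frac m2$, we arrange $\D^*\varphi=0$ by replacing $\varphi$ with whichever of $\D^*\D\varphi$ and $\mathfrak j\D\D^*\varphi$ is nonzero. In both cases $\varphi$ is a CR twistor spinor, and \eqref{eq:tw} holds with $\chi=\frac1{r+1}\D\varphi$.
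\end{proof}

\begin{rk}
{\it Let $r>\frac m2$ and $\Scal>0$. One has $\beta_r\geq\beta$, where
\[
\beta:=r\mu^+-(m-r)\mu^-=\tfrac{2r-m}{2m}\Scal+\tfrac{2r(m-r)}m(\mu^+-\mu^-).
\]
The function minimized in \eqref{eq:intro} exceeds the one minimized in \eqref{eq:HL}, constants included, by
\[
a_r\left(\frac1{2\,\Scal}\Big(\beta_r-\frac{2r-m}{2m}\Scal\Big)^2+\frac{2r-m}{2m}(\beta_r-\beta)\right).
\]
This is positive unless $\mu_1=\dots=\mu_m$.}
\end{rk}

\section{CR twistor spinors in $\Sigma_r$}\label{sec:twistor}
In this section, $\varphi\neq0$ is a solution of \eqref{eq:tw} with $\ell>0$ and $\frac m2\leq r\leq m-1$. We put $\eta=2(\T\varphi+\ell\varphi)$.

\begin{lem}
The following equations hold:
\begin{gather}
\alpha_a\varphi=0,\qquad R_{b\bar a}\iota_b\varphi=\iota_a\eta,\label{eq:p1}\\
(r+1)\nabla_a\chi=-\tfrac12R_{a\bar b}\epsilon_b\varphi-\epsilon_a\big(\tfrac12\eta-\ell\varphi\big),\qquad \nabla_{\bar a}\chi=-\alpha_a^*\varphi,\label{eq:p2}\\
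\iota_a(\T\chi+\ell\chi)+\bar A_{ad,c}\,\epsilon_d\iota_c\varphi=\tfrac12R_{b\bar a}\iota_b\chi+\bar A_a\varphi,\label{eq:p3}\\
\nabla_a\eta=2(r+1)\alpha_a\chi-A_a\varphi,\qquad \nabla_{\bar a}\eta=R_{b\bar a}\iota_b\chi+\bar A_a\varphi.\label{eq:p4}
\end{gather}
\end{lem}
\begin{proof}
We have $\D^*\varphi=0$, $\D\varphi=(r+1)\chi$ and $\D\chi=0$. Moreover, $\D^*\iota_a=-\iota_a\D^*$ and $\D\iota_a=\nabla_{\bar a}-\iota_a\D$. Applied to $\varphi$, the left sides of \eqref{eq:c2} are therefore $\ell\iota_a\varphi$ and $0$, and those of \eqref{eq:c1} are $(r+1)\nabla_a\chi$ and $r\nabla_{\bar a}\chi$. This gives \eqref{eq:p1} and \eqref{eq:p2}. Next,
\[
[\nabla_{\bar a},\D^*]\chi=\ell\iota_a\chi+\D^*(\alpha_a^*\varphi)=\ell\iota_a\chi-\bar A_a\varphi+\bar A_{ad,c}\,\epsilon_d\iota_c\varphi,
\]
and comparison with \eqref{eq:c2} yields \eqref{eq:p3}.

Differentiating $\alpha_a\varphi=0$ gives $A_{ac,\bar d}\iota_c\varphi=\iota_d\alpha_a\chi$, hence $A_{ac,\bar d}\epsilon_d\iota_c\varphi=r\alpha_a\chi$. As $[\T,\nabla_a]\varphi=-\frac12\nabla_a\eta$, the first equation in \eqref{eq:p4} follows from \eqref{eq:c3}. The second follows from \eqref{eq:c4} and \eqref{eq:p3}, because $[\T,\nabla_{\bar a}]\varphi=\iota_a(\T\chi+\ell\chi)-\frac12\nabla_{\bar a}\eta$.
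\end{proof}

By \eqref{eq:p1}, $r\eta=\mathcal R\varphi$. So $(\varphi,\chi)$ solves a linear differential equation along every horizontal curve. Such curves join any two points, by Chow's theorem, and thus $\varphi$ and $\chi$ have no common zero. At a zero of $\varphi$, the map $\nabla\varphi$ has real rank at least $2r+2\geq4$. The zero set is therefore locally contained in submanifolds of codimension four, and
\[
M'=\{\varphi\neq0\}
\]
is open, dense and connected. We also note that
\begin{equation}\label{eq:norm}
\nabla_{\bar a}|\varphi|^2=\langle\chi,\epsilon_a\varphi\rangle,\qquad \nabla_a\nabla_{\bar a}|\varphi|^2=(r+1)|\chi|^2-\ell|\varphi|^2.
\end{equation}
This has the following consequence:
\begin{equation}\label{eq:zero}
\text{if $\chi\in H^{1,0}\wedge\varphi$ at every point of $M'$, then $\varphi$ has a zero.}
\end{equation}
Indeed, at a positive minimum of $|\varphi|^2$, the first equation in \eqref{eq:norm} would give $\chi=0$, and the second would give a negative Hessian trace.

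\begin{lem}\label{lem:kappa}
On $M'$ we have $\eta=\kappa\varphi$, where $\kappa$ is a smooth function. At each point, $\kappa$ is a Ricci eigenvalue of multiplicity at least $r$.
\end{lem}
\begin{proof}
In a Ricci eigenframe, \eqref{eq:p1} says that $\mu_a\varphi_I=\eta_I$ for every multi-index $I$ and every $a\in I$. Hence $\varphi=\sum\varphi_\kappa$ and $\eta=\sum\kappa\varphi_\kappa$, where $\varphi_\kappa$ lies in the $r$-th exterior power of the $\kappa$-eigenspace. It remains to show that the open set $\Omega$ on which $\varphi$ and $\eta$ are linearly independent is empty. If it is not, then $m=2r$, and on $\Omega$ there are two eigenspaces of dimension $r$, both with $\varphi_\kappa\neq0$.

Let $r\geq2$. Then no nonzero covector annihilates $\varphi$ on $\Omega$, so $A=0$ there by \eqref{eq:p1}. Now \eqref{eq:p3} shows, as above, that $\chi$ is a sum of $(r+1)$-vectors each of which lies in one eigenspace. Thus $\chi=0$ on $\Omega$, which contradicts $\D^*\chi=\ell\varphi$.

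Let $r=1$ and $m=2$. For every covector $\xi$, we have $\varphi\wedge\iota_\xi\chi=(\iota_\xi\varphi)\chi$, and likewise for $\eta$. With \eqref{eq:p1} and \eqref{eq:p4}, we find
\[
\nabla_a(\varphi\wedge\eta)=4(\alpha_a\varphi)\chi=0,\qquad \nabla_{\bar a}(\varphi\wedge\eta)=(R_{b\bar a}\iota_b\varphi-\iota_a\eta)\chi=0.
\]
So $|\varphi\wedge\eta|$ is constant. The hypothesis of \eqref{eq:zero} is automatic for $m=2$, so the constant is zero and $\Omega$ is empty.
\end{proof}

On $M'$, we define a function $p$ and a Hermitian endomorphism $PZ_a=P_{a\bar b}Z_b$ by
\begin{equation}\label{eq:P}
\kappa=(r+1)p+\ell,\qquad R_{a\bar b}-\kappa\delta_{ab}=2(r+1)(P_{a\bar b}-p\,\delta_{ab}).
\end{equation}
The first equation in \eqref{eq:p2} becomes $\nabla_a\chi=-P_{a\bar b}\epsilon_b\varphi$. Contracting it with $\iota_a$ gives
\begin{equation}\label{eq:trP}
{\rm tr}\,P=rp+\ell.
\end{equation}
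Let $\V=\C e_0\oplus H^{1,0}$ over $M'$, with the connection along $H$ given by
\begin{equation}\label{eq:conn}
\begin{aligned}
\tn_ae_0&=PZ_a,&\qquad \tn_{\bar a}e_0&=\bar A_{ab}Z_b,\\
\tn_aY&=\nabla_aY,&\qquad \tn_{\bar a}Y&=\nabla_{\bar a}Y-\langle Y,Z_a\rangle e_0.
\end{aligned}
\end{equation}
The equations for $\nabla\varphi$ and $\nabla\chi$ say precisely that the section
\[
\Phi=e_0\wedge\varphi+\chi
\]
of $\Lambda^{r+1}\V\otimes\Sigma_0$ is parallel along $H$.

Let $\U_x\subset\V_x$ be the smallest subspace with $\Phi(x)\in\Lambda^{r+1}\U_x\otimes\Sigma_0$. It is the common kernel of the covectors which annihilate $\Phi(x)$. Parallel transport along horizontal curves shows that $\U$ is a smooth $\tn$-parallel subbundle. We denote its rank by $k+1$, so that $r\leq k\leq m$. Since $\varphi\neq0$, the bundle $U=\U\cap H^{1,0}$ has rank $k$, and there is a unique vector field $W=w_aZ_a\perp U$ with
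\[
\U=\C E\oplus U,\qquad E=e_0+W.
\]
Then $\Phi=E\wedge\varphi+\chi_0$ and $\chi=W\wedge\varphi+\chi_0$, where $\varphi$ and $\chi_0$ are multivectors in $U$. Let $\pi$ be the orthogonal projection onto $U$.

\begin{prop}\label{prop:W}
We have $P|_U=p$, and for $Y\in\Gamma(U)$
\begin{gather}
\nabla_aY\in U,\qquad \nabla_{\bar a}Y+\langle Y,Z_a\rangle W\in U,\label{eq:U}\\
\nabla_aW=|W|^2\pi Z_a-P(1-\pi)Z_a,\qquad \nabla_{\bar a}W=-\bar A_{ab}Z_b-w_aW.\label{eq:W}
\end{gather}
The function $u=p+|W|^2$ is positive and satisfies $u_{\bar a}=-uw_a$. Moreover, $p|\varphi|^2+|\chi|^2$ is constant, and $u|\varphi|^2$ lies between two positive constants.
\end{prop}
\begin{proof}
Let $e^0$ be the covector with $e^0(e_0)=1$ and kernel $H^{1,0}$. Insert $\eta=\kappa\varphi$ in \eqref{eq:p1} and \eqref{eq:p4}. The resulting equations say that the covectors
\[
A(Z_a,\cdot)-\frac{\kappa_a+A_a}{2(r+1)}\,e^0,\qquad \langle(P-p)\,\cdot\,,Z_a\rangle-\frac{\kappa_{\bar a}-\bar A_a}{2(r+1)}\,e^0
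\]
annihilate $\Phi$. Hence they vanish on $\U$. Evaluating them on $U$, we get $A(U,\cdot)=0$ and $P|_U=p$. Evaluating them on $E$ and eliminating $A_a$, we get
\begin{equation}\label{eq:dp}
p_{\bar a}=\langle(P-p)W,Z_a\rangle+\overline{A(Z_a,W)}.
\end{equation}

That $\U$ is parallel means that \eqref{eq:U} holds and that
\[
\nabla_aW+PZ_a\in U,\qquad \nabla_{\bar a}W+\bar A_{ab}Z_b+w_aW\in U.
\]
Differentiating $\langle W,Y\rangle=0$ and using \eqref{eq:U}, we find $\pi\nabla_aW=|W|^2\pi Z_a$ and $\pi\nabla_{\bar a}W=0$. Since $P$ preserves $U^\perp$ and $\bar A_{ab}Z_b\perp U$, this proves \eqref{eq:W}. Equations \eqref{eq:W} and \eqref{eq:dp} give $u_{\bar a}=-uw_a$. In particular, $u$ is either identically zero or of one strict sign on $M'$.

On $\U$, the connection now reads
\begin{equation}\label{eq:connU}
\begin{aligned}
\tn_aE&=u\,\pi Z_a,&\qquad \tn_{\bar a}E&=-w_aE,\\
\tn_aY&=\nabla_aY,&\qquad \tn_{\bar a}Y&=\pi\nabla_{\bar a}Y-\langle Y,Z_a\rangle E.
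\end{aligned}
\end{equation}
It preserves the Hermitian form $h$ which equals $\langle\cdot,\cdot\rangle$ on $U$ and satisfies $h(E,U)=0$, $h(E,E)=u$. Therefore
\begin{equation}\label{eq:const}
h(\Phi,\Phi)=u|\varphi|^2+|\chi_0|^2=p|\varphi|^2+|\chi|^2\quad\text{is constant.}
\end{equation}

Suppose that $u\leq0$, and let $x$ be a maximum point of $|\varphi|$. For $Z_a\perp U$ we have $\iota_a\chi=w_a\varphi$, so \eqref{eq:norm} gives $W(x)=0$ and $p(x)=u(x)$. For each $Z_a\in U$, we have at $x$, without summation,
\[
0\geq\nabla_a\nabla_{\bar a}|\varphi|^2=|\iota_a\chi|^2-p|\epsilon_a\varphi|^2.
\]
Thus $\chi(x)=0$. If $u\equiv0$, then $\chi_0\equiv0$ by \eqref{eq:const}. If $u<0$, then $U\wedge\varphi(x)=0$, so $k=r$ and again $\chi_0\equiv0$. In both cases $\chi=W\wedge\varphi$ and $|\chi|^2\leq-p|\varphi|^2$ on $M'$. The function $p$ is bounded, because $\kappa$ is a Ricci eigenvalue. Hence a zero of $\varphi$ would be a zero of $\chi$. So $\varphi$ has no zero, contrary to \eqref{eq:zero}. This proves $u>0$.

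Now $h$ is positive definite, and \eqref{eq:const} bounds $u|\varphi|^2$ from above. No nonzero $\xi\in\U^*$ annihilates $\Phi$, and parallel transport is unitary. So there is a constant $\delta>0$ with $|\iota_\xi\Phi|^2\geq\delta|\xi|^2$ on all of $M'$. For $\xi=e^0|_\U$, this gives $|\varphi|^2\geq\delta/u$.
\end{proof}

\section{The limiting manifolds}\label{sec:limit}
Let $\frac m2\leq r\leq m-1$ and $\lambda>0$. We say that $(M,\theta)$ is \emph{of type $(r,\lambda)$} if the following holds. There are an integer $k$ with $r\leq k\leq m$, an open set $M'$ whose complement is locally contained in submanifolds of codimension four, and a function $f\in C^\infty(M')$ with compact superlevel sets, such that:
\begin{enumerate}
\item[(a)] The form $\hat\theta=e^{-f}\theta$ is torsion-free, and $H^{1,0}|_{M'}$ has a $\hn$-parallel subbundle $U$ of rank $k$. Thus the transverse K\"ahler structure of $\hat\theta$ is locally a product $(N_1,g_1)\times(N_2,g_2)$ with $U=T^{1,0}N_1$.
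\item[(b)] ${\rm Ric}_1=(k+1)g_1$. The leaves of ${\rm Re}\,U\oplus\R\hat T$ are compact, and they are Sasaki-Einstein for $\frac12\hat\theta$. If $k>r$, their universal covers are round spheres, or else $r$ is odd and they are $3$-Sasakian.
\item[(c)] The function $f$ is constant on these leaves, and on $N_2$ it satisfies
\begin{gather}
\rho_2+(2r-m)\,i\partial\bar\partial f=(k-2r-1)\,\omega_2,\label{eq:E1}\\
\Delta f-(m-r)|df|^2+2(k-r)=\frac{\lambda}{r+1}\,e^f,\label{eq:E2}\\
\omega_2+i\partial\bar\partial f\geq0\qquad\text{if } r>\tfrac m2.\label{eq:E3}
\end{gather}
Here $\omega_2$, $\rho_2$ and $\Delta\geq0$ are the K\"ahler form, the Ricci form and the Riemannian Laplacian of $g_2$.
\end{enumerate}

\begin{thm}\label{thm:limit}
Let $M^{2m+1}$, $m\geq2$, be a closed strictly pseudoconvex CR spin manifold, and let $\frac m2\leq r\leq m-1$. If $\Lambda_r$ is positive and is an eigenvalue of $D_\theta^2$ on $\Sigma_r$, then $(M,\theta)$ is of type $(r,\Lambda_r)$. Conversely, if $(M,\theta)$ is of type $(r,\lambda)$, then $\lambda=\Lambda_r$. If in addition $M$ is simply connected, then $\lambda$ is an eigenvalue on $\Sigma_r$.
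\end{thm}
\begin{proof}
\emph{Step 1: the splitting.} Take $\varphi$ from Theorem \ref{thm:estimate} and set $f=-\log u$ on $M'=\{\varphi\neq0\}$. By Proposition \ref{prop:W}, $W=f_{\bar a}Z_a$, so $U(f)=0$. Also $e^f$ is comparable to $|\varphi|^2$, so the superlevel sets of $f$ are compact. By \eqref{eq:conf1} and \eqref{eq:U}, $U$ is $\hn$-parallel along $H$. By \eqref{eq:conf2} and the second equation in \eqref{eq:W}, $\hat A=0$.

Let $g_2$ denote the restriction of $\hat g$ to $U^\perp$, extended by zero. The first equation in \eqref{eq:W} becomes
\begin{equation}\label{eq:Pf}
P_{a\bar b}-p\,\delta_{ab}=-(g_2)_{a\bar b}-\hat f_{a\bar b},\qquad p=e^{-f}-|W|^2,
\end{equation}
and $\hat f_{a\bar b}$ vanishes on $U$. With this, \eqref{eq:trP} is equivalent to
\begin{equation}\label{eq:ell}
\ell=(k-r)e^{-f}-\hat f_{c\bar c}-(m-r)|W|^2.
\end{equation}
Using \eqref{eq:ell} and $\kappa=(r+1)p+\ell$, we rewrite \eqref{eq:conf3} as
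\[
\hat R_{a\bar b}=R_{a\bar b}-\kappa\delta_{ab}+(m+2)\hat f_{a\bar b}+(k+1)\hat g_{a\bar b}.
\]
Given \eqref{eq:Pf} and \eqref{eq:ell}, the second equation in \eqref{eq:P} is therefore equivalent to
\begin{equation}\label{eq:Rhat}
\hat R_{a\bar b}=(k+1)\hat g_{a\bar b}-2(r+1)(g_2)_{a\bar b}-(2r-m)\hat f_{a\bar b}.
\end{equation}
In particular, the Ricci endomorphism of $\hat\theta$ preserves $U$. The trace of $[\hn_a,\hn_{\bar b}]$ on vector fields is this endomorphism minus $2im\hn_{\hat T}$. Hence $U$ is also parallel along $\hat T$, and de Rham's theorem gives (a).

The brackets of sections of ${\rm Re}\,U$ generate $\hat T$ modulo ${\rm Re}\,U$, so $f$ is constant on the leaves. Equation \eqref{eq:Rhat} amounts to ${\rm Ric}_1=(k+1)g_1$ together with \eqref{eq:E1}. Equation \eqref{eq:ell}, multiplied by $2e^f$, is \eqref{eq:E2}. If $r>\frac m2$, then $r\kappa\varphi=\mathcal R\varphi=r\mu^+\varphi$. Since $\kappa$ has multiplicity at least $r$, it must be the largest Ricci eigenvalue. So $P\leq p$, which is \eqref{eq:E3}.

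\emph{Step 2: the leaves.} A leaf lies in a compact level set of $f$, so it is complete. For $\frac12\hat\theta$, its transverse Einstein constant is $2(k+1)$. It is thus Sasaki-Einstein, and by Myers' theorem its universal cover is compact.

Put $\hat E=e^fE$. By \eqref{eq:conf1} and \eqref{eq:connU}, we have on $\U$, for $X\in H$,
\begin{equation}\label{eq:cone}
\tn_X=\nabla^C_X+X^{1,0}(f),\qquad \nabla^C_X\hat E=\pi X^{1,0},\qquad \nabla^C_XY=\hn_XY-\hat g(Y,X)\hat E.
\end{equation}
Along a leaf, $\nabla^C$ is the horizontal part of the Levi-Civita connection on $T^{1,0}C$. Here $C$ is the Ricci-flat K\"ahler cone over the leaf, and $\hat E$ is its Euler field. So $\Phi$ spans a line in $\Lambda^{r+1}T^{1,0}C$ which is horizontally parallel. As in Step 1, the traced commutator shows that it is also parallel along $\hat T$, since $C$ is Ricci-flat. Extended radially, the line is invariant under the holonomy of $C$.

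By Gallot's theorem \cite{Ga}, the cone over a compact simply connected manifold is flat or irreducible. In the second case, Berger's list leaves the holonomy groups ${\rm SU}(k+1)$ and ${\rm Sp}(\frac{k+1}2)$. For $k>r$, the first has no invariant line in $\Lambda^{r+1}\C^{k+1}$, and the second has one only if $r+1$ is even. This proves (b).

\emph{Step 3: the converse.} Assume (a)--(c). Put $\ell=\frac\lambda{2(r+1)}$ and $W=f_{\bar a}Z_a$. Define $p$ and $P$ by \eqref{eq:Pf}, and set $\kappa=(r+1)p+\ell$. Then \eqref{eq:ell} and \eqref{eq:Rhat} hold, and the equivalences of Step 1 give \eqref{eq:P} and \eqref{eq:trP}. Taking the trace of \eqref{eq:P}, we obtain
\[
\tfrac12\Scal=(2r-m)\kappa+2(m+1)\ell.
\]
If $r>\frac m2$, then $\kappa=\mu^+$ by \eqref{eq:E3}. So in all cases
\[
(m-r)(\mu^++\mu^-)=\tfrac12\Scal-(2r-m)\mu^+=2(m+1)\ell
\]
on the dense set $M'$. Hence $\Lambda_r=\lambda$.

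By \eqref{eq:conf1} and \eqref{eq:conf2}, Equations \eqref{eq:U} and \eqref{eq:W} hold. So $\U=\C(e_0+W)\oplus U$ is parallel for the connection \eqref{eq:conn}, and \eqref{eq:connU} and \eqref{eq:cone} are valid. Locally, $\nabla^C$ is pulled back from $N_1$. Its curvature is $\mathcal K_{a\bar b}+(g_1)_{a\bar b}\,{\rm Id}$, where $\mathcal K$ is the curvature of the cone. The term $X^{1,0}(f)$ adds $-\hat f_{a\bar b}$, and $\Sigma_0$ has curvature $-\frac12R_{a\bar b}$. On $H$, the curvature of $\Lambda^{r+1}\U\otimes\Sigma_0$ is thus $\mathcal K$ plus the scalar $(1,1)$-form
\[
(r+1)\big((g_1)_{a\bar b}-\hat f_{a\bar b}\big)-\tfrac12R_{a\bar b}=(r+1)\hat g_{a\bar b}-\tfrac12\kappa\,\delta_{ab}.
\]
This is a multiple of the Levi form, so we can remove it by adding a multiple of $\theta$ to the connection. The remaining scalar part is a closed $2$-form which vanishes on $H$. It is zero because $m\geq2$.

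Consequently, $\Lambda^{r+1}\U\otimes\Sigma_0$ is locally isomorphic, as a bundle with connection, to the pull-back of $\Lambda^{r+1}T^{1,0}C$. By (b), it has nonzero local parallel sections. They come from the holomorphic volume form if $k=r$, and otherwise from constant forms or from a power of the holomorphic symplectic form. Since $g_1$ is real analytic, the parallel sections form a local system on $M'$ \cite[Ch. II, Sec. 10]{KN}.

If $M$ is simply connected, so is $M'$, and we obtain a parallel section $\Phi=e_0\wedge\varphi+\chi\neq0$ on $M'$. By \eqref{eq:conn} and \eqref{eq:trP}, $\varphi$ solves \eqref{eq:tw}. Hence $\varphi\not\equiv0$ and $D_\theta^2\varphi=\lambda\varphi$ on $M'$. By \eqref{eq:const}, $\varphi$ is bounded, since $f$ is bounded from above. Cutting off in an $\varepsilon$-neighbourhood of a submanifold of codimension four changes the weak form of the equation by $O(\varepsilon^2)$. So the equation holds on $M$ in the sense of distributions, and $\varphi$ is smooth by hypoellipticity.
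\end{proof}

\begin{rk}
{\it If $f$ is constant, then $\theta$ is torsion-free and $N_2$ is K\"ahler-Einstein with constant $k-2r-1<0$. In general, \eqref{eq:conf1} and \eqref{eq:conf2} give $A_{ab}=e^f\hn_a\hn_be^{-f}$. The theorem does not treat the case where $\Lambda_r=0$ is an eigenvalue. Then the eigenspinor is parallel along $H$; see \cite{L19} for such spinors.}
\end{rk}

\section{Examples}\label{sec:examples}
\subsection{Circle bundles over products}
We extend the circle bundle construction of \cite[Sec. 7.1]{HL}, which rests on \cite{HMU}. Let $\frac m2\leq r\leq m-1$, $r\leq k\leq m$ and $n=2r+1-k\geq1$. Let $B$ be a product of $m-k$ closed Riemann surfaces of curvature $-n$ whose Euler characteristics are divisible by $n$. Given a flat unitary line bundle $F$ on $B$, pulled back from the factors, choose $L_B$ with $L_B^n=K_B\otimes F^{-2}$. Normalize $\C P^k$ by ${\rm Ric}=(k+1)g$, and put
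\[
N=\C P^k\times B,\qquad L=\mathcal O(1)\boxtimes L_B,\qquad S=\mathcal O(-r-1)\boxtimes F.
\]
The circle bundle $M$ of $L^{-1}$ has a torsion-free pseudo-Hermitian structure with transverse K\"ahler manifold $N$. Its Ricci eigenvalues are $k+1$ and $-n$, with multiplicities $k$ and $m-k$. A short computation gives
\[
\Lambda_r=2(r+1)(k-r).
\]

We have $S^2=K_N\otimes L^{-n}$, and the pull-back of $L$ to $M$ has a unit section which is parallel along $H$. Hence the pull-back of $S$ defines a spin structure on $H$. The $S$-valued $(0,q)$-forms on $N$ lift to sections of $\Sigma_q$, on which $\D$ acts as $\bar\partial$.

The contraction of $dz_0\wedge\dots\wedge dz_r$ with the Euler field of $\C^{k+1}$ is a holomorphic section of $\Omega^r(r+1)$ on $\C P^k$. Its conjugate is a $(0,r)$-form $\psi$ with values in $\mathcal O(-r-1)$ and $\nabla_{10}\psi=0$. By the Bochner-Kodaira-Nakano identity, $\psi$ has eigenvalue $(r+1)(k-r)$ for the $\bar\partial$-Laplacian. If $\sigma\in\Gamma(F)$ satisfies $\nabla^*\nabla\sigma=\varepsilon\sigma$, then $\varphi=\psi\otimes\sigma$ satisfies
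\[
\D^*\varphi=0,\qquad D_\theta^2\varphi=(\Lambda_r+\varepsilon)\varphi.
\]

For trivial $F$, we can take $\varepsilon=0$. So \emph{equality in Theorem \ref{thm:estimate} is attained with $\Lambda_r>0$ for every $k$ with $r<k\leq m$}. For $k<m$, these manifolds are not pseudo-Einstein. For $r=m-1$, the spinor $\D\varphi$ shows that the bound on $\Sigma_m$ is sharp as well.

Now take $k=r$. Then $\mu^+=-\mu^-=r+1$ and $\Scal=2(r+1)(2r-m)$. Let $F$ be trivial with connection $d+it\gamma$, where $\gamma\neq0$ is a real harmonic $1$-form on one factor. For small $t\neq0$, the holonomy is nontrivial, and the lowest eigenvalue $\varepsilon$ is positive and $O(t^2)$. Thus $D_\theta^2$ has arbitrarily small positive eigenvalues on $\Sigma_r$ and $\Sigma_{r+1}$, while the curvature stays fixed.

\begin{thm}\label{thm:optimal}
\begin{enumerate}
\item Let $m\geq3$ and $q\neq\frac m2$. There is no constant $c>0$ such that the positive eigenvalues on $\Sigma_q$ always satisfy $\lambda\geq c\inf\Scal$.
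\item Let $\frac m2\leq r\leq m-1$ and $c_1\leq\dots\leq c_m$. Suppose that $\lambda\geq\inf_M\sum c_j\mu_j$ holds for all positive eigenvalues on $\Sigma_r$, on all closed CR spin manifolds of dimension $2m+1$ with $\Scal>0$. Then, wherever $\mu^++\mu^-\geq0$,
\[
\sum_jc_j\mu_j\leq\frac{(r+1)(m-r)}{m+1}(\mu^++\mu^-).
\]
\end{enumerate}
\end{thm}

The ordering of the $c_j$ means that $\sum c_j\mu_j$ is concave in the Ricci tensor. The lowest eigenvalue of a Weitzenb\"ock term which is linear in that tensor always has this property.

\begin{proof}
The examples with $k=r>\frac m2$ and the map $\mathfrak j$ prove the first part. For the second, put $a=\sum_{j\leq r}c_j$ and $b=\sum_{j>r}c_j$. Chebyshev's sum inequality gives
\[
\sum_jc_j\mu_j\leq a\mu^++b\mu^-=\tfrac{a+b}2(\mu^++\mu^-)+\tfrac{a-b}2(\mu^+-\mu^-).
\]
The example $k=m$ gives $(a+b)(m+1)\leq2(r+1)(m-r)$. We also have $a\leq b$. For $r=\frac m2$ this follows from the ordering, and for $r>\frac m2$ from the examples with $k=r$.
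\end{proof}

\subsection{A limiting manifold with torsion}
\begin{prop}
For every even $m\geq2$, there is a pseudo-Hermitian spin structure on $S^1\times S^{2m}$ for which $\Lambda_{m/2}$ is a positive eigenvalue on $\Sigma_{m/2}$. Its torsion does not vanish identically.
\end{prop}
\begin{proof}
Consider the Heisenberg group with its flat structure $\theta_0$ and its parallel frame. For a constant $\chi\neq0$ in $\Sigma_{m/2+1}$, the spinor $\varphi=\bar z_a\iota_a\chi$ satisfies $\nabla_a\varphi=0$ and $\nabla_{\bar a}\varphi=\iota_a\chi$. So it is a CR twistor spinor. In the middle degree, $v\varphi$ is then a CR twistor spinor for $v^2\theta_0$, for every positive function $v$ \cite{L18,L21}.

Let $\varrho$ be the Heisenberg norm. The form $\varrho^{-2}\theta_0$ and the spinor $\varrho^{-1}\varphi$ are invariant under dilations. They descend to the quotient $M\cong S^1\times S^{2m}$ of the punctured group by a dilation with factor $t>1$.

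The function $\varrho^{-2m}$ is harmonic for the sub-Laplacian \cite{FS}, so its square root is superharmonic and not harmonic. Hence $\varrho^{-2}\theta_0$ has nonnegative scalar curvature which is not identically zero, and the CR Yamabe invariant of $M$ is positive. As $t\to1$, the volume tends to zero, so the invariant becomes smaller than that of the sphere. By \cite{JL87}, $M$ then has a contact form $\theta$ of constant positive scalar curvature.

The corresponding twistor spinor gives equality in \eqref{eq:int}. Its Rayleigh quotient is therefore $\Lambda_{m/2}$, which is thus the lowest eigenvalue. Finally, a closed torsion-free manifold is Sasakian and has even first Betti number \cite{BG}, whereas $b_1(M)=1$.
\end{proof}

\subsection{Conformal deformations of the sphere}
In Riemannian geometry, Hijazi \cite{Hi86} replaced the infimum of the scalar curvature by the Yamabe invariant, keeping the sharp constant. Since $D_\theta$ is conformally covariant on $\Sigma_{m/2}$, one might expect the same here. Let $\lambda_1(\theta)$ be the first eigenvalue of $D_\theta^2$ on $\Sigma_{m/2}$, and let
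\[
\mathcal Y=\inf_\theta\ {\rm Vol}(\theta)^{-\frac m{m+1}}\int_M\Scal.
\]

\begin{prop}
Let $m\geq2$ be even. On $S^{2m+1}$, there are contact forms $\theta$ arbitrarily close to the standard form $\theta_0$ with
\[
\lambda_1(\theta)\,{\rm Vol}(\theta)^{\frac1{m+1}}<\frac{m+2}{4(m+1)}\,\mathcal Y.
\]
\end{prop}
\begin{proof}
Equality holds for $\theta_0$, by the example $k=m$ and because $\theta_0$ realizes $\mathcal Y$ \cite{JL88}. The eigenspinor $\varphi$ of that example has zeros, and \eqref{eq:P} gives $p=1$. By \eqref{eq:const}, the function $|D_{\theta_0}\varphi|^2$ is not constant. Let $v$ be its difference from its mean value, and put $\theta_t=e^{tv}\theta_0$. By \cite[Sec. 7]{L21},
\[
D_{\theta_t}\big(e^{-(m+1)tv/2}\varphi\big)=e^{-(m+2)tv/2}D_{\theta_0}\varphi.
\]
Consequently, with integrals taken with respect to $\theta_0$,
\[
\lambda_1(\theta_t)\leq\frac{\int e^{-tv}|D_{\theta_0}\varphi|^2}{\int|\varphi|^2}=\lambda_1(\theta_0)-t\,\frac{\int v^2}{\int|\varphi|^2}+O(t^2).
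\]
Since ${\rm Vol}(\theta_t)={\rm Vol}(\theta_0)+O(t^2)$, any small $t>0$ will do.
\end{proof}

\begin{rk}\label{rk:open}
{\it One may look for scalar curvature bounds for the single maps $\D:\Gamma(\Sigma_q)\to\Gamma(\Sigma_{q+1})$. Theorem \ref{thm:estimate} and the examples above decide every case except $m=2q+1$. In that case, let $\D^*\varphi=0$ and $D_\theta^2\varphi=\lambda\varphi$ with $\lambda>0$. By \eqref{eq:weitz}, $D_\theta^2=\nabla^*\nabla+\frac14\Scal\pm\T$, with the upper sign on $\Sigma_q$ and the lower sign on $\Sigma_{q+1}$. If $\tau=0$, then $\T$ commutes with $\D$, so it drops out of the sum of the Rayleigh quotients of $\varphi$ and $\D\varphi$. With \eqref{eq:CS}, we get Kirchberg's bound $\lambda\geq\frac{m+1}{4m}\inf\Scal$. We do not know whether this bound holds for $m\geq3$ in the presence of torsion.}
\end{rk}

\end{document}
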